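# On the Length of Words That Are Hard to Separate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{sep}(w,x)$ be the least number of states of a deterministic finite automaton (DFA) that accepts $w$ and rejects $x$. We turn any positive law of length $\ell$ for the symmetric group $\mathfrak S_k$ into binary words of length $k^{O(\log k)}\ell$ with $\operatorname{sep}(w,x)>k$ and $\operatorname{sep}(w^R,x^R)=O(\log k)$. The length is optimal up to the factor $k^{O(\log k)}$, since every equal-length pair with $\operatorname{sep}(w,x)>k$ is itself such a law. Up to a threshold of $2^{\Theta(\sqrt{\log n})}$, this reduces three questions to the separating words problem for permutation automata: the same problem for arbitrary DFAs, the worst-case effect of reversal, and the worst-case advantage of nondeterminism. We also prove that DFAs whose transition monoids contain only solvable groups need $2^{\Omega(\sqrt{\log n})}$ states to separate some words of length $n$.

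## 1. Introduction

The *separating words problem* of Goralčík and Koubek [7] asks for the growth of
$$S(n)=\max\{\operatorname{sep}(w,x): w,x\in\{0,1\}^n,\ w\ne x\}.$$
Their bound $o(n)$ was improved by Robson [11], by Chase [3], and recently by Bathie [1], who obtained $O(n^{1/4}\log^8 n)$. For a long time the best lower bound was $\Omega(\log n)$ [2, 4]. A recent preprint [15] announces a superpolylogarithmic one.

Three related functions have been studied. Each is a maximum over the same pairs $w,x$.

- $S_{\rm perm}(n)$ is defined like $S(n)$, using only DFAs whose letters permute the states. Robson [12] proved $S_{\rm perm}(n)=O(\sqrt n)$, and Xu and Regan [14] proved $S_{\rm perm}(n)=\Omega(\log n\log\log n)$.
- $\operatorname{Rev}(n)$ is the maximum of $\operatorname{sep}(w,x)/\operatorname{sep}(w^R,x^R)$. Ebrahimnejad [6] showed that the corresponding difference is unbounded and asked about the ratio.
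- $\operatorname{Nd}(n)$ is the maximum of $\operatorname{sep}(w,x)/\operatorname{nsep}(w,x)$, where $\operatorname{nsep}$ refers to nondeterministic automata. Its growth is Open Problem 3 of Demaine, Eisenstat, Shallit and Wilson [4].

Nicol [9] constructed words of length $k^{O(k)}$ with $\operatorname{sep}(w,x)>k$ and $\operatorname{sep}(w^R,x^R)=O(\log k)$. They show that both ratios are $\Omega(\log n/(\log\log n)^2)$. He asked for the true order of $\operatorname{Nd}(n)$ and for shorter words.

We show that this exponential gap already occurs at almost the shortest length at which $\operatorname{sep}(w,x)>k$ is possible. As a consequence, Theorem 12 gives a constant $\gamma>0$ such that, for large $n$,
$$\Omega\!\left(\frac{m(n)}{\log m(n)}\right)\le \operatorname{Rev}(n)\le \operatorname{Nd}(n)\le S(n)\le S_{\rm perm}(n),$$
where
$$m(n)=\min\left\{S_{\rm perm}(\lfloor\sqrt n\rfloor),\ 2^{\gamma\sqrt{\log n}}\right\}.$$
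Thus a superpolylogarithmic lower bound for any one of the four functions, such as the bound announced in [15], holds for all four.

Theorem 13 gives the lower bound $2^{\Omega(\sqrt{\log n})}$ for DFAs whose transition monoids contain only solvable groups. This class includes all cascades of modular counters and reset automata, and hence the automata used by Chase.

The main new tool is Lemma 5 in subsection 2.3. For a given set of polynomially many words $\eta$, it provides one word $c$ such that, in every $k$-state DFA, each $\eta c$ permutes the image of $c$. Nicol obtains such a suffix by minimizing the rank in every DFA, at length $k^{O(k)}$. We do not minimize the rank. We pass $O(\log k)$ times to a smaller monoid of words, and obtain length $k^{O(\log k)}$.

The idea of replacing a word by another one that acts in the same way on two given states is Ebrahimnejad's. Subsection 2.4 is a randomized version of Nicol's form of this idea. None of our proofs uses [15]. Any superpolylogarithmic lower bound for $S(n)$ also covers solvable groups and nonbijective transitions, so in those two respects we claim only the explicit length $k^{O(\log k)}$. We do not improve the bounds on $S(n)$ for unrestricted DFAs.

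## 2. Results

### 2.1. Preliminaries

Logarithms are to base $2$. We write $pw$ for the state reached from $p$ on reading $w$, and $Qw=\{pw:p\in Q\}$. The *transition monoid* of a DFA consists of the maps $p\mapsto pw$. We call the DFA *solvable* if every group contained in this monoid is solvable.

**Definition 1.** A *positive law of length $\ell$* for a group is a pair of distinct words $U,V\in\{a,b\}^\ell$ such that $U(f,g)=V(f,g)$ for all elements $f,g$ of the group. We let $\lambda(k)$ be the least length of a positive law for $\mathfrak S_k$.

We use the following standard facts [2, 4].

1. We have $\operatorname{sep}(w,x)>k$ if and only if $w$ and $x$ induce the same map in every DFA with at most $k$ states. Likewise, $S_{\rm perm}(n)>k$ if and only if $\lambda(k)\le n$.
2. A DFA that separates $uw$ from $ux$ separates $w$ from $x$ after a change of start state.
3. We have $\operatorname{nsep}(w,x)=\operatorname{nsep}(w^R,x^R)\le\operatorname{sep}(w^R,x^R)$. Hence $\operatorname{sep}(w,x)\le 2^{\operatorname{sep}(w^R,x^R)}$ and
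$$\operatorname{Rev}(n)\le\operatorname{Nd}(n)\le S(n)\le S_{\rm perm}(n).$$

Throughout, $k\ge5$ and $h=k^2$. Until subsection 2.6, automata have the alphabet $\Sigma=\{0,1,2,3,4\}$. A *table* is a transition function over $\Sigma$ on the set $\{1,\dots,h\}$. There are $h^{5h}\le e^{2h^2}$ tables. A DFA with $k$ states acts on ordered pairs of states, and we regard this action as a table, called its *pair table*. Smaller DFAs can be padded with isolated states.

### 2.2. Halving the Number of Open Classes

Let $X$ be a finite nonempty set of words. We treat its members as the letters of a new alphabet.

**Definition 2.** Consider a table with state set $Q$. A *clique partition for $X$* is a partition of a set $I\subseteq Q$ with two properties:

- $Qx\subseteq I$ for every $x\in X$;
- for any distinct states $p,p'$ in the same class, $px=p'$ for some $x\in X$.

A class $K$ is *closed* if $Kx\subseteq K$ for all $x\in X$. Otherwise it is *open*.

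The partition of $Q$ into singletons is always a clique partition. Our aim is to change $X$ so that the number of open classes is halved in all tables at once. Put
$$N=257h^{10},\qquad \delta=\frac1{2h^2},\qquad \epsilon=\frac{\delta}{4h},\qquad T=\frac{54N^3}{\delta\epsilon^2}.$$
The integer $T$ is polynomial in $h$.

We first need a fact about Markov chains. Let $P$ be a stochastic matrix on at most $h$ states whose nonzero entries are at least $1/N$, and let
$$A=\frac1T\sum_{t=0}^{T-1}P^t .$$
Call a state $p$ *heavy* if $A(p,p)\ge\delta$. Let $B(p)$ be the set of states reachable from $p$ in at most three steps. Join two heavy states $p,p'$ when $B(p)\cap B(p')\neq\emptyset$. A *component* is a connected component of the resulting graph on the heavy states.

**Lemma 3.**

(a) If $p$ is not heavy, then $A(s,p)<\delta$ for every state $s$.

(b) If $p$ is heavy and $s\in B(p)$, then $|A(s,y)-A(p,y)|\le\epsilon$ for every state $y$.

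(c) If $p,p'$ lie in the same component, then $A(p,p')\ge\delta/2$.

*Proof.* Conditioning on the first visit to $p$ gives $A(s,p)\le A(p,p)$. This proves (a).

For (b), note that
$$PA-A=AP-A=\frac{P^T-\mathrm{Id}}{T}.\tag{1}$$
Fix $y$ and let $f(s)=A(s,y)$. Then $0\le f\le1$, and $|Pf-f|\le1/T$ by (1). Define
$$E(s)=\sum_{s'}P(s,s')\bigl(f(s')-f(s)\bigr)^2 .$$
Expanding the square gives
$$E=\bigl(P(f^2)-f^2\bigr)-2f\cdot(Pf-f).$$
After multiplication by $A$, the first term is at most $1/T$ by (1), and the second is at most $2/T$ in absolute value. Therefore
$$\sum_s A(p,s)E(s)\le \frac3T.\tag{2}$$

Suppose that $s$ is reachable from the heavy state $p$ in $i\le2$ steps. Using (1) again,
$$A(p,s)\ge (AP^i)(p,s)-\frac iT\ge\frac{\delta}{N^2}-\frac2T\ge\frac{\delta}{2N^2}.$$
If $P(s,s')>0$, then (2) now yields
$$|f(s')-f(s)|\le\sqrt{\frac{6N^3}{\delta T}}=\frac\epsilon3 .$$
Adding this estimate along a path of at most three steps proves (b).

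By (b), the rows of $A$ at two joined states differ by at most $2\epsilon$ in each entry. Within a component they therefore differ by at most $2h\epsilon=\delta/2$. So $A(p,p')\ge A(p',p')-\delta/2\ge\delta/2$, which is (c). ∎

**Lemma 4.** Suppose that $|X|\le N$ and that every table is given a clique partition for $X$. There are a word $z\in X^+$ and a set $Y\subseteq X^*z^h$ with $|Y|\le256h^{10}$ for which the following hold.

(a) Every word in $Y\cup Xz^h$ is a product of at most $h^{C_0}$ members of $X$, where $C_0$ is an absolute constant.

(b) Let $X'$ be finite with $Y\subseteq X'\subseteq X^*z^h$. If a table has $r$ open classes in its given partition, then it has a clique partition of $Qz^h$ for $X'$ with at most $r/2$ open classes.

*Proof.* Fix a table, and let $I$ be the union of its classes. Reading a uniformly random member of $X$ defines a Markov chain on $I$, to which Lemma 3 applies.

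*Counting components.* Let $p$ be heavy, and let $K$ be its class.

If $K$ is closed, then $B(p)=K$, so all heavy states of $K$ lie in one component. By Lemma 3(c), every state in this component is reachable from $p$. The component is therefore exactly the set of heavy states of $K$.

If $K$ is open, some transition leads from $K$ to another class $K'$. From $p$ we can move within $K$, take this transition, and then move within $K'$. Hence $K\cup K'\subseteq B(p)$. For $s\in K'$, Lemma 3(b) gives $A(s,p)\ge\delta-\epsilon>0$, so $K'$ is open as well.

The sets $B(p)$ belonging to different components are disjoint. Consequently, at most $r/2$ components are not contained in a closed class.

*Choosing the words.* Form a random word by choosing $t$ uniformly from $\{0,\dots,T-1\}$ and concatenating $t$ independent uniform members of $X$. This distribution does not depend on the table. The word takes $p\in I$ to $p'$ with probability $A(p,p')$. By Lemma 3(a), it maps all of $I$ to heavy states with probability at least $1-h^2\delta=1/2$.

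Take $M=16h^4$ independent words $w_1,\dots,w_M$ of this kind. We require that, in every table:

(i) some $w_i$ maps all of $I$ to heavy states;

(ii) for all $p,p'$ in a common component, some $w_j$ takes $p$ to $p'$.

By Lemma 3(c), the probability of failure is at most
$$e^{2h^2}\left(2^{-M}+h^2e^{-M\delta/2}\right)=e^{2h^2}\left(2^{-M}+h^2e^{-4h^2}\right)<1 .$$
Fix words satisfying (i) and (ii), and fix any $x_0\in X$. Put
$$z=x_0w_1\cdots w_M,\qquad y_i=x_0w_1\cdots w_i,\qquad y_i'=w_{i+1}\cdots w_M,$$
$$Y=\{z^\alpha\, y_i\,w_j\,y_i'\,z^\beta:\ 0\le\alpha<h,\ \ h\le\beta<2h,\ \ 1\le i,j\le M\}.$$
Then $|Y|\le h^2M^2=256h^{10}$. Every word in $Y\cup Xz^h$ is a product of at most $(3h+1)(MT+1)$ members of $X$. This proves (a).

*The new partition.* Return to a fixed table, and choose $i$ as in (i). Since $Qx_0\subseteq I$, every state of $Qy_i$ is heavy. The set $I'=Qz^h$ is the union of the cycles of the map $z$, and every word of $X'$ maps $Q$ into $I'$.

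Choose a representative $\rho$ in each cycle, and label the cycle by the component containing $\rho y_i$. A new class is the union of all cycles with a given label.

Let $p,p'$ lie in the same new class, and let $\rho,\rho'$ represent their cycles. Choose $\alpha<h$ with $pz^\alpha=\rho$. By (ii), choose $j$ with $\rho y_iw_j=\rho'y_i$. Then
$$p\,z^\alpha y_iw_jy_i'=\rho' z .$$
A suitable $z^\beta$ with $h\le\beta<2h$ takes $\rho'z$ to $p'$. Thus the new classes form a clique partition for $X'$.

Finally, consider a label contained in an old closed class $K$. A cycle with this label meets $K$, because $\rho z=\rho y_iy_i'\in K$. Conversely, a cycle that meets $K$ lies in $K$, and so it receives this label. The corresponding new class is therefore $I'\cap K$, which is closed for $X'$. There are at most $r/2$ other labels, and (b) follows. ∎

### 2.3. The Suffix $c$

Repeating Lemma 4 removes all open classes. In a pair table, this means that no further states can be merged.

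**Lemma 5.** Let $H$ be a nonempty set of at most $h^{10}$ words. There is a word $c$, a product of $k^{O(\log k)}$ members of $H$, with the following property. In every DFA with a set $Q$ of at most $k$ states, and for every $\eta\in H$, the word $\eta c$ permutes $Qc$.

*Proof.* Start with $X_0=H$, the empty word $c_0$, and the singleton partition of every table. We maintain the conditions
$$|X_t|\le N,\qquad Hc_t\subseteq X_t\subseteq H^* .$$
Given $X_t$, obtain $z$ and $Y$ from Lemma 4 and put
$$c_{t+1}=c_tz^h,\qquad X_{t+1}=Y\cup Hc_{t+1}.$$
We have $|X_{t+1}|\le256h^{10}+h^{10}=N$ and $Hc_{t+1}\subseteq X_tz^h$. So Lemma 4(b) supplies the next clique partitions.

After $R=\lfloor\log h\rfloor+1$ rounds, every table has at most $h/2^R<1$ open classes. Let $c=c_R$. By Lemma 4(a), it is a product of $h^{O(R)}=k^{O(\log k)}$ members of $H$.

Now consider the pair table of a DFA, and let $p,p'$ be distinct states in $Qc$. The word $c$ ends with the factor $z^h$ from the last round. Hence $(p,p')$ belongs to a class of the final partition, and that class is closed.

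Since $\eta c\in X_R$, the pair $(p\eta c,\,p'\eta c)$ lies in the same class. We can therefore get from it back to $(p,p')$, which forces $p\eta c\ne p'\eta c$. Thus $\eta c$ is injective on $Qc$. It also maps $Qc$ into itself. ∎

### 2.4. The Words $\zeta_3,\zeta_4$ and the Set $H$

We next construct two words that a small automaton can notice when reading backwards. For an automaton reading forwards, each of them acts on any given pair of states like some member of a set $H$.

Let $r=\lceil\log(2h)\rceil$. For $t\in\{0,1\}^r$, let $\bar t$ be its bitwise complement. For $1\le j\le2r$, define the *block*
$$F(t,j)=t\,\bar t\;0^{j-1}\,2 .$$
The symbol $2r$ places before the final $2$ is the $j$th symbol of $t\bar t$. Call the block *true* if this symbol is $1$, and *false* otherwise.

Given true blocks $F(t_1,j_1),\dots,F(t_{h^4},j_{h^4})$, put
$$\zeta_i=i\;F(t_1,j_1)\cdots F(t_{h^4},j_{h^4})\qquad(i=3,4).$$
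Let $H$ consist of all words obtained from $\zeta_3$ or $\zeta_4$ by changing exactly one $t_e$ so that its block becomes false. Then $0<|H|\le2h^42^r\le h^{10}$. All these words have the same length, which is polynomial in $k$.

**Lemma 6.** The true blocks can be chosen so that, for every table, every state $p$ and each $i\in\{3,4\}$, some $\eta\in H$ satisfies $p\eta=p\zeta_i$.

*Proof.* Choose the blocks independently. In each block, take $t$ uniformly at random, and then take $j$ uniformly among the $r$ positions where $t\bar t$ has a $1$.

Fix a table and a state from which the first block is read. Condition on all blocks before a given one, and let $s$ be the state they reach. The $2^r\ge2h$ words $t\bar t$ take $s$ to at most $h$ states. Hence, with probability at least $1/2$, there is $t'\ne t$ such that $t\bar t$ and $t'\bar{t'}$ take $s$ to the same state.

For such a $t'$, some position holds $1$ in $t\bar t$ and $0$ in $t'\bar{t'}$. That position is chosen as $j$ with probability $1/r$. The block can then be replaced by the false block $F(t',j)$ without changing the state reached.

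So the probability that no block can be replaced is at most $e^{-h^4/(2r)}\le e^{-h^3/2}$. A union bound over the at most $he^{2h^2}$ choices of table and state gives a probability less than $1$. Apply the resulting property to the state reached from $p$ on the symbol $i$. ∎

We fix these blocks from now on.

**Lemma 7.** There is a DFA with $4r+4$ states, including two distinct sinks $s_3,s_4$, that acts as follows from its start state. On $\eta^R$ with $\eta\in H$, it returns to the start state. On $\zeta_i^R$, it reaches $s_i$.

*Proof.* Apart from the sinks, a state consists of a counter in $\{0,\dots,2r\}$ and a flag. Initially the counter is $0$ and the flag is clear. The transitions are as follows.

- The symbol $2$ sets the counter to $2r$.
- A symbol $0$ or $1$ decreases a positive counter by one. If the counter was $1$ and the symbol is $0$, the flag is set.
- A symbol $i\in\{3,4\}$ leads to $s_i$ if the flag is clear, and to the start state otherwise.

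When the symbol $i$ is reached, the flag is set exactly if one of the blocks just read was false. ∎

### 2.5. A Positive Law for Solvable Groups

We use the following theorem of Pálfy [10] and Wolf [13]: a primitive solvable permutation group of degree $d$ has order at most $d^4$. (They prove a smaller exponent.)

The proof below iterates a pigeonhole argument of Prouhet type, as Dudík and Schulman [5] did for reconstruction from subsequences.

**Lemma 8.** There is a pair of words of length $k^{O(\log k)}$ that is a positive law for every solvable subgroup of $\mathfrak S_k$.

*Proof.* Let $m=k^{10}$. For a subset of $\{0,\dots,m-1\}$, record the number of its elements in each residue class modulo each $e\le k^4$. There are at most $(m+1)^{k^8}<2^m$ possible records, since $k\ge5$. So two distinct subsets $Z,Z'$ have the same record. Let $W,W'\in\{a,b\}^m$ have the letter $b$ exactly at the positions in $Z,Z'$, respectively.

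Define $U_0=a$, $V_0=b$, and
$$U_{t+1}=W(U_t,V_t),\qquad V_{t+1}=W'(U_t,V_t).$$
The words $U_t,V_t$ are distinct and have length $m^t$. We show that they form a law when $t=\lfloor4\log k\rfloor$.

A law can be checked on each orbit separately, so let $G$ be transitive and solvable of degree at most $k$. Take a maximal chain of $G$-invariant partitions $\mathcal B_0,\dots,\mathcal B_u$, running from the one-part partition to the partition into points. Each part $\Delta\in\mathcal B_{i-1}$ splits into $d_i$ parts of $\mathcal B_i$, called its *children*. The stabilizer of $\Delta$ induces a primitive solvable group $L_\Delta$ on these children. We have $\prod_i d_i\le k$ and $|L_\Delta|\le d_i^4$. In particular, $L_\Delta$ has derived length at most $4\log d_i$.

Let $G_{i,j}$ consist of the elements that fix every $\Delta\in\mathcal B_{i-1}$ and act on its children as an element of the derived subgroup $L_\Delta^{(j)}$. These are normal subgroups of $G$. Listed in lexicographic order of $(i,j)$, with repetitions removed, they descend from $G$ to the trivial group in at most $\sum_i4\log d_i\le4\log k$ steps. It therefore suffices to prove that, for $f,g\in G$,
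$$gf^{-1}\in G_{i,j}\quad\Longrightarrow\quad W(f,g)\,W'(f,g)^{-1}\in G_{i,j+1}.\tag{3}$$

Write $g=\sigma f$. Then
$$W(f,g)=\Bigl(\prod_{s\in Z}f^s\sigma f^{-s}\Bigr)f^m,\tag{4}$$
where the product is taken in increasing order. The same formula holds for $W'$ and $Z'$.

Fix $\Delta\in\mathcal B_{i-1}$, and consider the homomorphism from $G_{i,j}$ to the abelian group $L_\Delta^{(j)}/L_\Delta^{(j+1)}$. Some power $f^e$ with
$$1\le e\le|\mathcal B_{i-1}|\,d_i^4\le k^4$$
fixes every child of $\Delta$. Hence the image of $f^s\sigma f^{-s}$ depends only on $s$ modulo $e$. By the choice of $Z$ and $Z'$, the two products in (4) have the same image. This holds for every $\Delta$, which proves (3). ∎

### 2.6. Passing to the Binary Alphabet

Assign distinct three-bit words to the five symbols of $\Sigma$, and let $\phi:\Sigma^*\to\{0,1\}^*$ be the resulting morphism.

**Lemma 9.** Let $w,x\in\Sigma^*$.

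(a) A binary DFA separating $\phi(w)$ and $\phi(x)$ yields a DFA over $\Sigma$ on the same states that separates $w$ and $x$. Every map induced by a word in the new DFA is induced by a word in the old one.

(b) Suppose that a DFA with $q$ states takes $w^R$ and $x^R$ to distinct sinks. Then, for every binary word $u$,
$$\operatorname{sep}\bigl((u\phi(w))^R,(u\phi(x))^R\bigr)\le7q .$$

*Proof.* For (a), let each symbol act as its codeword does.

For (b), store a state of the given DFA together with the at most two bits read from the current codeword. After each third bit, decode the reversed codeword and perform its transition. Ignore triples that encode no symbol. Once a sink is stored, it remains stored while $u^R$ is read. Accept according to the stored state. ∎

### 2.7. The Main Result

**Theorem 10.** There is an absolute constant $C$ with the following property. Let $k\ge5$, let $U,V\in\{a,b\}^\ell$ be distinct, and let $n\ge k^{C\log k}\ell$. Then there are distinct $w,x\in\{0,1\}^n$ such that:

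(a) $\operatorname{sep}(w^R,x^R)\le C\log k$;

(b) in every DFA with at most $k$ states that separates $w$ and $x$, there are two words that induce permutations $f,g$ of a common set of states, with $U(f,g)\ne V(f,g)$.

*Proof.* Cancelling a common suffix of $U$ and $V$ does not change which pairs of permutations satisfy $U=V$. By symmetry, we may therefore assume that $U$ ends in $a$ and $V$ ends in $b$.

Take $\zeta_3,\zeta_4$ and $H$ from subsection 2.4, and apply Lemma 5 to $H$ to obtain $c$. Put
$$w_0=c\;U(\zeta_3c,\ \zeta_4c),\qquad x_0=c\;V(\zeta_3c,\ \zeta_4c).$$
These words have the same length, which is at most $k^{O(\log k)}\ell$. For a large enough $C$, we can choose $d\ge0$ so that
$$w=0^d\phi(w_0),\qquad x=0^d\phi(x_0)$$
have length $n$.

The word $w_0^R$ begins with $c^R\zeta_3^R$, and $x_0^R$ begins with $c^R\zeta_4^R$. Since $c\in H^*$, the DFA of Lemma 7 is in its start state after reading $c^R$. It then enters $s_3$ on the first word and $s_4$ on the second. Lemma 9(b) gives (a), because $r=O(\log k)$.

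For (b), suppose that a DFA with at most $k$ states separates $w$ and $x$. By Fact 2 and Lemma 9(a), we obtain a DFA over $\Sigma$ that separates $w_0$ and $x_0$. Let $Q$ be its state set, let $q_0$ be its start state, and put $J=Qc$.

We claim that $\zeta_ic$ permutes $J$ for $i=3,4$. It certainly maps $J$ into $J$. Let $p,p'\in J$ be distinct. Applying Lemma 6 to the pair table gives $\eta\in H$ with
$$p\zeta_i=p\eta,\qquad p'\zeta_i=p'\eta .$$
By Lemma 5, $p\eta c\ne p'\eta c$. Hence $p\zeta_ic\ne p'\zeta_ic$, and the claim follows.

Let $f$ and $g$ be the permutations of $J$ induced by $\zeta_3c$ and $\zeta_4c$. The state $q_0c$ belongs to $J$. Its images under $U(f,g)$ and $V(f,g)$ are $q_0w_0$ and $q_0x_0$, which differ. Thus $U(f,g)\ne V(f,g)$. ∎

Taking $U,V$ to be a shortest positive law for $\mathfrak S_k$ gives the following result.

**Theorem 11.** For all $k\ge5$ and $n\ge k^{C\log k}\lambda(k)$, there are distinct $w,x\in\{0,1\}^n$ with
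$$\operatorname{sep}(w,x)>k,\qquad \operatorname{sep}(w^R,x^R)\le C\log k .$$

By Facts 1 and 3, every pair of distinct words in $\{0,1\}^n$ with $\operatorname{sep}(w,x)>k$ has $n\ge\lambda(k)$ and $\operatorname{sep}(w^R,x^R)>\log k$. So the length is optimal up to the factor $k^{C\log k}$, and the reversed bound is optimal up to a constant factor.

For comparison, the laws for $\mathfrak S_k$ constructed by Kozma and Thom [8], in which inverses are allowed, have length $\exp(O(\log^4k\log\log k))$. The factor lost in Theorem 11 is much smaller than this bound.

**Theorem 12.** There is $\gamma>0$ such that, with
$$m(n)=\min\left\{S_{\rm perm}(\lfloor\sqrt n\rfloor),\ 2^{\gamma\sqrt{\log n}}\right\},$$
all sufficiently large $n$ satisfy
$$m(n)\le S(n)\le S_{\rm perm}(n),\qquad \frac{m(n)}{C\log m(n)}\le\operatorname{Rev}(n)\le\operatorname{Nd}(n)\le S(n).$$

*Proof.* Choose $\gamma$ with $C\gamma^2=1/2$, and put $k=\lceil m(n)\rceil-1$. Since $m(n)$ tends to infinity, $k\ge5$ for large $n$.

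From $k<S_{\rm perm}(\lfloor\sqrt n\rfloor)$ and Fact 1, we get $\lambda(k)\le\sqrt n$. From $k<2^{\gamma\sqrt{\log n}}$, we get $k^{C\log k}\le\sqrt n$. Theorem 11 therefore gives words of length $n$ with
$$\operatorname{sep}(w,x)\ge k+1\ge m(n),\qquad \operatorname{sep}(w^R,x^R)\le C\log m(n).$$
The remaining inequalities are in Fact 3. ∎

If one of $\operatorname{Rev}$, $\operatorname{Nd}$, $S$ and $S_{\rm perm}$ grows faster than every power of $\log n$, then Theorem 12 shows that all four do. For fixed $0<\alpha\le1/2$, a lower bound $2^{\Omega((\log n)^\alpha)}$ transfers in the same way. Using only the bound of Xu and Regan [14], we already obtain $\operatorname{Rev}(n),\operatorname{Nd}(n)=\Omega(\log n)$, which improves on [9].

For solvable automata, Lemma 8 supplies the required law.

**Theorem 13.** There is $\gamma'>0$ such that, for every sufficiently large $n$, some distinct $w,x\in\{0,1\}^n$ satisfy both of the following:

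- every solvable DFA separating $w$ and $x$ has more than $2^{\gamma'\sqrt{\log n}}$ states;
- $\operatorname{sep}(w^R,x^R)=O(\sqrt{\log n})$.

*Proof.* Let $k=\lfloor2^{\gamma'\sqrt{\log n}}\rfloor$, and take $U,V$ from Lemma 8. If $\gamma'$ is small enough, then $k^{C\log k}|U|\le n$, so Theorem 10 applies. Its part (a) gives the bound for the reversals.

Suppose that a DFA with at most $k$ states separates $w$ and $x$. The permutations $f,g$ from part (b) generate a group $G$ that violates $U=V$. By Lemma 8, $G$ is not solvable.

Restriction maps a subsemigroup $M$ of the transition monoid onto $G$. If $e$ is an idempotent in the minimal ideal of $M$, then $eMe$ is a group, and it also maps onto $G$. Hence the transition monoid contains a nonsolvable group. ∎

## 3. Conclusion

An exponential gap between separating two words and separating their reversals occurs within a factor $k^{O(\log k)}$ of the shortest possible length. Below the threshold $2^{\Theta(\sqrt{\log n})}$, the ratios studied in [4] and [6] are therefore governed by the separating words problem for permutation automata. Solvable automata cannot separate all words with $2^{o(\sqrt{\log n})}$ states.

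The order of $S(n)$ remains open. By Theorem 11 and Fact 1, the bound of Theorem 13 holds for all DFAs if and only if $\lambda(k)\le k^{O(\log k)}$, which would also improve the bound of [8]. We also do not know whether the length in Lemma 5 is optimal.
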